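\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ON}{\textsl{O'N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\abcd}{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)}

\title{Generalized O'Nan Moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}
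\subjclass[2020]{11F22, 11F37, 11F50}

\begin{document}

\begin{abstract}
Duncan, Mertens and Ono obtained a virtual graded module for the sporadic group of O'Nan whose graded traces are modular forms of weight $3/2$. We prove that it is the untwisted sector of a generalized moonshine in the sense of Norton. Every commuting pair in the group receives a Jacobi form, the modular group permutes these forms with phases given by a $3$-cocycle, and the forms are the graded traces of virtual projective modules for the centralizers. All but finitely many graded pieces are honest modules. We also determine which non-cyclic abelian groups have to carry non-zero forms, and show that negative multiplicities cannot be removed from the untwisted sector.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Monstrous moonshine \cite{CN} attaches a modular function to each element of the monster. Norton \cite{Norton} saw that these functions form one row of a larger array. He conjectured that there is a function for each commuting pair $(g,h)$, and that the modular group permutes these functions up to scalars. For fixed $g$ they should be the graded traces of a projective module for the centralizer $C(g)$, the \emph{$g$-twisted sector}. This \emph{generalized moonshine} is now a theorem of Carnahan \cite{Car}.

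For the symmetries of a holomorphic vertex operator algebra, the scalars are expected to come from a class in $H^3(G,U(1))$, through formulas of Dijkgraaf--Witten \cite{DW}. Gaberdiel--Persson--Ronellenfitsch--Volpato \cite{GPRV} found this structure in Mathieu moonshine, and Cheng--de Lange--Whalen \cite{CLW} proposed it for umbral moonshine.

Duncan--Mertens--Ono \cite{DMO} discovered moonshine of weight $3/2$ for the O'Nan group $\ON$, which is not involved in the monster. They pointed out that their multiplier systems agree with those of a class in $H^3(\ON,U(1))$, a group which is cyclic of order $8$ by Johnson-Freyd--Treumann \cite{JFT}. Weight $3/2$ moonshine has since been developed by Khaqan \cite{Kh} and by Cheng--Duncan--Mertens \cite{CDM}. These works concern the untwisted sector, and as far as we know the twisted sectors of O'Nan moonshine have not been constructed. Here we prove that they exist.

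\subsection{Moonshine and Twisted Sectors}

Let $e(x):=e^{2\pi ix}$, $q:=e(\tau)$ and $y:=e(z)$, and for $r\in\{0,1\}$ put $\theta_r:=\sum_{n\equiv r\,(2)}q^{n^2/4}y^n$. By a \emph{Jacobi form} we mean a weakly holomorphic Jacobi form of weight $2$ and index $1$. It can be written as $\varphi=h_0\theta_0+h_1\theta_1$, and $h_0(4\tau)+h_1(4\tau)$ is the associated form of weight $3/2$. The \emph{coefficient at $D$} is that of $q^{D/4}$ in $h_0+h_1$. An expansion is \emph{cuspidal} if $h_0$ and $h_1$ contain only positive powers of $q$.

Throughout, $\gamma=\abcd$ lies in $\SL_2(\Z)$. Let $\rho_n$ be the trivial character of $\Gamma_0(n)$, except that $\rho_{16}(\gamma):=(-1)^{c/16}$. A Jacobi form $\varphi$ on $\Gamma_0(n)$ with character $\rho_n$ is \emph{optimal of level $n$} if $\varphi-(2-q^{-1})\theta_0$ is cuspidal, and $\varphi|\gamma$ is cuspidal for all $\gamma\notin\Gamma_0(n)$. The main theorem of \cite{DMO}, in the Jacobi form version given there, provides an optimal form $\varphi_n$ for each element order $n$ of $\ON$, and a virtual graded $\ON$-module $W$, such that
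\begin{equation}\label{eq:DMO}
\varphi_{o(h)}=(2-q^{-1})\theta_0+\sum_{r=0,1}\ \sum_{0<D\equiv-r\,(4)}\tr(h|W_D)\,q^{D/4}\theta_r\qquad(h\in\ON).
\end{equation}

Let $G$ be a finite group and $\alpha$ a normalized $3$-cocycle on $G$ with values in the roots of unity. Write $g^k:=k^{-1}gk$ and
\[
c_g(h,k):=\frac{\alpha(g,h,k)\,\alpha(h,k,g^{hk})}{\alpha(h,g^h,k)}.
\]
This restricts to a $2$-cocycle on $C(g)$. Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. An \emph{$\alpha$-family} is a collection $\Phi=(\varphi_{g,h})$ of Jacobi forms, indexed by the commuting pairs in $G$, which obeys the orbifold rules (cf.\ \cite{GPRV})
\begin{gather}
\varphi_{g,h}=\frac{c_g(h,k)}{c_g(k,h^k)}\,\varphi_{g^k,h^k}\qquad(k\in G),\label{eq:conj}\\
\varphi_{g,h}|T=c_g(g,h)\,\varphi_{g,gh},\qquad \varphi_{g,h}|S=c_h(g,g^{-1})^{-1}\varphi_{h,g^{-1}}.\label{eq:ST}
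\end{gather}
We call a $3$-cocycle on $\ON$ \emph{admissible} if its class has order $2$ on each cyclic subgroup of order $16$, and is trivial on every other cyclic subgroup. This is the behavior singled out in \cite[\S3]{DMO}.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Admissible cocycles exist. For every admissible $\alpha$ there is an $\alpha$-family $(\varphi_{g,h})$ for $\ON$ with the following properties.
\begin{enumerate}
\item We have $\varphi_{1,h}=\varphi_{o(h)}$ for all $h\in\ON$.
\item For every $g\in\ON$ there are virtual $c_g$-projective $C(g)$-modules $W^g_{D,r}$, for rational $D>0$ and $r\in\{0,1\}$, such that for all $h\in C(g)$ we have
\[
\varphi_{g,h}=\delta_{g,1}(2-q^{-1})\theta_0+\sum_{D,r}\tr(h|W^g_{D,r})\,q^{D/4}\theta_r .
\]
\item If $\gen{g,h}$ is not cyclic then $\varphi_{g,h}$ is a cusp form. It vanishes unless $\gen{g,h}\cong\Z/3\times\Z/3N$ with $N\in\{1,2,4,5\}$.
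\item An irreducible $c_g$-projective character $\chi$ of $C(g)$ can occur in $W^g_{D,r}$ only if $e(\frac{D+r}4)=\chi(g)/\chi(1)$. For such $D$ its multiplicity is
\[
\frac{\chi(1)}{\#C(g)}\sinh(2\pi\sqrt D)+O\big(D^{3/4}e^{5\pi\sqrt D/4}\big).
\]
In particular, all but finitely many of the $W^g_{D,r}$ are honest modules.
\end{enumerate}
\end{theorem}

The main theorem of \cite{DMO} is the case $g=1$, and we use it as an input. The next result shows that the list in (3) cannot be shortened, and that no other choice of optimal forms removes the word ``virtual'' from (2).

\begin{theorem}\label{thm:sharp}
The following are true.
\begin{enumerate}
\item Suppose that an $\alpha$-family, with $\alpha$ admissible, satisfies (1) and (2) of Theorem~\ref{thm:main}. Then for each $N\in\{1,2,4,5\}$ there is a pair with $\gen{g,h}\cong\Z/3\times\Z/3N$ and $\varphi_{g,h}\neq0$.
\item Let $W'$ be a virtual graded $\ON$-module for which the right side of \eqref{eq:DMO} is optimal of level $o(h)$ for every $h$. Then one of $W'_3,W'_4,W'_7$ is not an honest module.
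\end{enumerate}
\end{theorem}

\begin{remark}
Twisted sectors do not follow formally from an untwisted one, as we show by example in Section~\ref{sec:ex}. For $\ON$ the fit is tight. When $g$ has order $4$, $8$ or $16$, the exact power of $2$ dividing the graded dimension $\varphi_{g,1}$ is $2^6$, $2^2$ or $1$ respectively. In each case this is the $2$-part of $[C(g):\gen g]$.
\end{remark}

\begin{remark}
We do not construct a vertex operator algebra. We also leave open whether the sectors with $g\neq1$ can be chosen honest in every degree.
\end{remark}

\subsection{Methods}
The forms for cyclic $\gen{g,h}$ are expansions of the $\varphi_n$ at cusps, and the problem is to prove that the resulting multiplicities are integers. Brauer's characterization of characters makes this a local question, an approach to moonshine that goes back to Thompson (cf.\ \cite{Gan}). We set this up in Section~\ref{sec:fam}. In Section~\ref{sec:forms} we find eta quotients for the levels divisible by $4$, and we control odd primes using the reduction of modular curves due to Deligne--Rapoport \cite{DR}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. At the prime $3$ the cyclic pairs alone give non-integral multiplicities, and we correct them with cusp forms, using the roots of $E_8$ modulo $3$. Sections~\ref{sec:sharp} and~\ref{sec:ex} contain the proof of Theorem~\ref{thm:sharp} and some examples. No computer calculation is needed beyond the results we quote.

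\section{Twisted Class Functions and Families}\label{sec:fam}

\subsection{Twisted Class Functions}
The following facts are standard (see \cite{DW,FQ,CGR,GPRV}). The right sides of \eqref{eq:ST} define a unitary action $\varrho$ of $\SL_2(\Z)$ on functions of commuting pairs, which commutes with the twisted conjugation in \eqref{eq:conj}. Up to a root of unity, $\varrho(\gamma)f$ takes at $(g,h)$ the value of $f$ at $(g,h)\gamma:=(g^ah^c,g^bh^d)$.

Let $\cC(G)$ be the space of functions obeying \eqref{eq:conj}, with inner product $\frac1{\#G}\sum f\overline{f'}$. The irreducible $c_g$-projective characters of the groups $C(g)$, for $g$ up to conjugacy, give an orthonormal basis. In this basis $\varrho$ is the modular representation of the twisted Drinfeld double, and $\varrho(T)\chi=\frac{\chi(g)}{\chi(1)}\chi$.

Thus a family is a $\cC(G)$-valued form with $\Phi|\gamma=\varrho(\gamma)\Phi$. Its \emph{multiplicities} are the coordinates of its Fourier coefficients in this basis, and its \emph{$g$-sector} is the function $h\mapsto\varphi_{g,h}$. Changing $\alpha$ by a coboundary rescales the $\varphi_{g,h}$ by roots of unity, and affects neither the $\varphi_{1,h}$ nor the multiplicities.

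For $H\le G$, the restriction $\Res:\cC(G)\to\cC(H)$ and its adjoint $\Ind$ commute with $\varrho$ and have integer matrices. The operator $\Ind\Res$ is multiplication by the number of fixed points of $\gen{g,h}$ on $G/H$.

\subsection{Rationality and Integrality}
Let $\phi_0=y+10+y^{-1}+O(q)$ and $\phi_{-2}=y-2+y^{-1}+O(q)$ be the weak Jacobi forms of index $1$ and weights $0$ and $-2$ \cite[\S9]{EZ}. Every Jacobi form is a combination of them with scalar modular coefficients. From now on the families we construct have multiplicities in a number field, and these have bounded denominators.

\begin{lemma}\label{lem:gal}
Applying an automorphism $\sigma$ of $\overline\Q$ to the multiplicities of a family gives a family. If the first family vanishes whenever $\gen{g,h}$ has a given isomorphism type, then so does the second.
\end{lemma}

\begin{proof}
By \cite[Theorem II]{DLN}, the kernel of $\varrho$ contains $\Gamma(M)$, where $M$ is the order of $\varrho(T)$. Moreover, if $\sigma(e(1/M))=e(l/M)$ and $ll'\equiv1\pmod M$, then $\sigma\varrho(S)=\varrho(T^lST^{l'}ST^l)$. Hence $\sigma\varrho(\gamma)=\varrho(\gamma_l)$, where $\gamma_l\equiv\left(\begin{smallmatrix}a&lb\\l'c&d\end{smallmatrix}\right)\pmod M$, since this holds for $S$ and $T$. A theorem of Shimura \cite[Theorem 3.1]{BN} gives $\sigma(f|\gamma)=\sigma(f)|\gamma_l$ for forms of level $M$, and the first claim follows.

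The indicator function of the $h\in C(g)$ for which $\gen{g,h}$ has a given type is a rational combination of permutation characters, by Artin's theorem. So multiplication by it has a rational matrix, and commutes with $\sigma$.
\end{proof}

Fix a prime $p$ and a valuation $v$ of $\overline\Q$ with $v(p)=1$. For a Fourier series, $v$ denotes the least valuation of a coefficient. A family or a sector is \emph{$v$-integral} if its multiplicities are.

We use two standard results. By Brauer's theorem \cite[\S10]{Serre}, a class function is a $v$-integral combination of characters if its restrictions to $p$-elementary subgroups are. This holds for projective characters too, by passing to a finite central extension. Secondly, if $f$ has level $p^sM$ with $p\nmid M$, then $v(f|\gamma)=v(f)$ for $\gamma\in\Gamma(p^s)$ \cite[VII.3]{DR}. For $s\ge2$ this extends to Jacobi forms, by applying it to the $h_r^2$. Indeed, $\gamma$ acts on the $\theta_r$ by a matrix which is invertible over $\Z[e(1/8),1/2]$, and which is a root of unity if $\gamma\in\Gamma(4)$.

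\begin{lemma}\label{lem:local}
Suppose that a family vanishes whenever the $p'$-part of $\gen{g,h}$ is not cyclic. If its $g$-sector is $v$-integral for every $p$-element $g$, then it is $v$-integral.
\end{lemma}

\begin{proof}
An element $g$ and a $p$-elementary subgroup of $C(g)$ lie together in a subgroup $B\times P$, where $B$ is an abelian $p'$-group and $P$ is a $p$-group. So by Brauer's theorem we may assume that $G=B\times P$. We may then take $\alpha$ to be a product of cocycles on $B$ and $P$, the second with values in the $p$-power roots of unity.

Now $\cC(G)=\cC(B)\otimes\cC(P)$, and $\#B$ is a unit. It therefore suffices to show that for $x,x'\in B$ the $\cC(P)$-valued form $\Phi_{x,x'}:=(\varphi_{xg,x'h})_{g,h\in P}$ is $v$-integral. This holds for $x=1$ by hypothesis, and $\Phi_{x,x'}=0$ if $\gen{x,x'}$ is not cyclic. Otherwise, for any $s$ we can write $(x,x')=(1,k)\gamma$ with $k\in B$ and $\gamma\in\Gamma(p^s)$. On $\cC(P)$ the order of $\varrho(T)$ is a power of $p$, so $\gamma$ acts trivially there for large $s$. Then $\Phi_{x,x'}$ is a root of unity times $\Phi_{1,k}|\gamma$, which is $v$-integral.
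\end{proof}

\section{The Relevant Modular Forms}\label{sec:forms}

We take the following facts about $\ON$ from \cite{ATLAS}, and number its characters as in \cite[Appendix A]{DMO}. The element orders are $1,\dots,8,10,11,12,14,15,16,19,20,28,31$. The Sylow $p$-subgroup is $(\Z/3)^4$ for $p=3$, is extraspecial of order $7^3$ and exponent $7$ for $p=7$, and has order $p$ for $p=5,11,19,31$. For a $p'$-element $k\ne1$, a Sylow $p$-subgroup $P$ of $C(k)$ is trivial except as follows.
\begin{equation}\label{eq:cent}
\begin{array}{c|c|c|c|c|c}
p&2&2&3&5&7\\\hline
k&3A&5A,7A&2A,4A,5A&2A,3A,4A&2A,4A\\\hline
P&D_8&\Z/4&(\Z/3)^2&\Z/5&\Z/7
\end{array}
\end{equation}
Here $D_8$ is dihedral of order $8$.

There is one class of involutions, and there are two classes of cyclic subgroups of each of the orders $4,8,16$. The centralizers of elements of order $2,4,8,16$ have Sylow $2$-subgroups of order $512,256,32,16$. Elements of order $4$ and $8$ are rational, and those of order $8$ square into $4B$. An element $h$ of order $16$ is conjugate to $h^j$ exactly when $j\equiv\pm1\pmod8$.

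We also use the following from \cite[Theorem 3.1, the first remark after it, and Appendix D]{DMO}. An optimal form of level $n$ is determined by its coefficients at $D=3,4,7$, and is unique if $n\notin\{11,14,15,16,19,28,31\}$. The coefficient at $3$ suffices for $n=11,15,16$, and the coefficient at $4$ suffices for $n=14,19$. The three coefficients are $0,0,0$ for $\varphi_{16}$ and $0,2,0$ for $\varphi_{28}$, and $\varphi_{14}$ has coefficient $2$ at $D=4$.

Let $k$ be a $p'$-element of order $N$, and let $P\le C(k)$ have exponent $p$. Averaging \eqref{eq:DMO} over $kP$ gives
\begin{equation}\label{eq:cong}
\varphi_{Np}\equiv\varphi_N\pmod{\#P}.
\end{equation}

\subsection{The Cyclic Pairs}
As in \cite{JFT}, we find cohomology classes by taking Chern classes.

\begin{proposition}\label{prop:alpha}
The class $c_2(\chi_8)\in H^4(\ON,\Z)\cong H^3(\ON,U(1))$ is admissible.
\end{proposition}

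\begin{proof}
The group has order $8$ by \cite[Theorem 7.2]{JFT}, so we need only consider cyclic $2$-subgroups. The character $\chi_8$ is rational, with values $32395,75,3$ on $1A,2A,4B$. Let $h$ have order $n\in\{4,8,16\}$, and let $m_j$ be the multiplicity of its eigenvalue $e(j/n)$. Then $c_2$ restricts to $-\sum_{0<j<n/2}j^2m_j$ in $H^4(\gen h,\Z)\cong\Z/n$.

For $n=4$ we have $m_1=8080$. For $n=8$ we have $m_1=m_3=4040$ and $m_2=4058$. In both cases the sum is divisible by $n$. For $n=16$ we have $m_j=2020$ for odd $j$ and $m_2=m_6=2029$, so the sum is $84\cdot2020+40\cdot2029\equiv8\pmod{16}$.
\end{proof}

From now on $\alpha$ is any admissible cocycle.

\begin{proposition}\label{prop:cyc}
There is a unique $\alpha$-family $\Phi^{\cyc}$ with $\varphi_{1,h}=\varphi_{o(h)}$ that vanishes whenever $\gen{g,h}$ is not cyclic. Its multiplicities are rational.
\end{proposition}

\begin{proof}
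A pair generating a cyclic group of order $n$ has the form $(1,x)\gamma$ with $o(x)=n$. So \eqref{eq:ST} forces $\varphi_{g,h}$ to be a specific root of unity times $\varphi_n|\gamma$. Two such expressions for one pair differ by an element of $\Gamma_0(n)$. So this prescription is consistent provided that
\[
(\varrho(\gamma)f)(1,x)=\rho_n(\gamma)f(1,x^d)\qquad(\gamma\in\Gamma_0(n)).
\]
This is clear when $\alpha$ is trivial on $\gen x$. For $n=16$ we may take $\alpha(x^i,x^j,x^l)=(-1)^{i\lfloor(j+l)/16\rfloor}$ for $0\le i,j,l<16$, and then $c_{x^i}(x^j,x^l)$ is given by the same formula. For all integers $i,j$ put
\[
Z_f(i,j):=(-1)^{i\lfloor j/16\rfloor+j\lfloor i/16\rfloor}f(x^i,x^j).
\]
One checks directly that $Z_{\varrho(\gamma)f}(i,j)=Z_f((i,j)\gamma)$ for $\gamma=S,T$, and hence for all $\gamma$. The required identity is the case $(i,j)=(0,1)$.

The rule \eqref{eq:conj} holds for $g=1$, so it holds for all cyclic pairs. Finally, by Lemma~\ref{lem:gal} and uniqueness, the multiplicities are fixed by every $\sigma$.
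\end{proof}

Suppose that $Np$ is an element order with $p\nmid N$, and choose $w\in\Gamma_0(N)$ with $w\equiv S\pmod p$. Define
\[
\xi=\xi_{N,p}:=\varphi_{Np}|w=\sum_{j\bmod p}\xi^{(j)},
\]
where $\xi^{(j)}$ collects the terms whose $q$-exponent lies in $j/p+\Z$. The coefficients of $\xi$ are rational, by Shimura's theorem. If $g$ and $k$ commute and have orders $p$ and $N$, and $\alpha$ has been made trivial on $\gen{g,k}$, then
\begin{equation}\label{eq:xi}
\varphi_{g,kg^i}=\xi|T^i=\sum_je(ij/p)\,\xi^{(j)}.
\end{equation}
In all cases $N\le7$. The trace of $\varphi_{Np}$ to level $N$ is optimal, so uniqueness gives
\begin{equation}\label{eq:trace}
\varphi_N=\varphi_{Np}+p\,\xi^{(0)}.
\end{equation}

\subsection{Even Levels}
Put $\vartheta:=\theta_0/\theta_0(\tau,0)$. The transformation law of the $\theta_r$ shows that, in weight $0$,
\begin{equation}\label{eq:theta}
\vartheta|\gamma=\frac{\theta}{\theta(\tau,0)},\qquad\text{where}\quad
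\theta=\begin{cases}\theta_0&\text{if }4\mid c,\\ \theta_1&\text{if }c\equiv2\ (4),\\ \theta_0+\epsilon\theta_1\text{ with }\epsilon^4=1&\text{if $c$ is odd.}\end{cases}
\end{equation}
Further, if $\varphi^{\ev}:=h_0\theta_0$, then $\varphi^\ev|\gamma$ is the orthogonal projection of $\varphi|\gamma$ onto this $\theta$. Recall also that, with $\delta=\gcd(c,m)$, the expansion of $\eta(m\tau)|\gamma$ is
\begin{equation}\label{eq:eta}
(\text{root of unity})\cdot(\delta/m)^{1/2}\,q^{\delta^2/24m}\,(1+\cdots),
\end{equation}
where the last series has algebraic integer coefficients.

\begin{proposition}\label{prop:eta}
For $4\mid n$ we have $\varphi_n=-\eta_n\vartheta$, where $\eta_n$ is given below and $\prod m^{r_m}$ stands for $\prod\eta(m\tau)^{r_m}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
n&\eta_n&\gcd(c,n)&\text{order in $q$ of }\eta_n|\gamma\\\hline
4&2^{20}4^{-16}&1,2&\frac14,1\\
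8&2^44^88^{-8}&1,2,4&\frac18,\frac12,1\\
16&2^48^416^{-4}&1,2,4,8&\frac3{32},\frac38,\frac12,1\\
12&2^24^26^612^{-6}&1,2,3,4,6&\frac1{12},\frac13,\frac14,\frac13,1\\
20&2^54^{-1}10^320^{-3}&1,2,4,5,10&\frac1{10},\frac25,\frac15,\frac14,1\\
28&2^64^{-2}14^228^{-2}&1,2,4,7,14&\frac3{28},\frac37,\frac17,\frac14,1
\end{array}
\]
Moreover, $\varphi_{4N}=\varphi_{2N}^\ev$ for $N=1,3,5,7$.
\end{proposition}

\begin{proof}
By the usual criterion for eta quotients, $\eta_n$ has weight $2$ and character $\rho_n$ on $\Gamma_0(n)$. The orders come from \eqref{eq:eta}. They are positive, and exceed $1/4$ when $c\equiv2\pmod 4$. At infinity we have $-\eta_n/\theta_0(\tau,0)=-q^{-1}+2+(r_2-4)q+\cdots$. Hence $-\eta_n\vartheta$ is optimal, with coefficients $0,r_2-4,0$ at $D=3,4,7$, and so it equals $\varphi_n$.

The form $\varphi_{2N}^\ev$ is also optimal of level $4N$, by the projection formula. For $N=7$ its three coefficients are $0,2,0$. So it equals $\varphi_{4N}$ in all four cases.
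\end{proof}

\begin{proposition}\label{prop:two}
Let $p=2$. For $N=3,5,7$ and $c$ odd we have $v(\varphi_{4N}|\gamma)=0$ and $v(\xi_{N,2})=1$. For $N=1$ we have $v(\xi_{1,2})=7$ and $v(\xi_{1,2}^{(0)})\ge8$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:theta} and \eqref{eq:eta}. Write $\xi_{N,2}=H_0\theta_0+H_1\theta_1$. Then $\varphi_{4N}|w=\frac12(H_0+\epsilon^{-1}H_1)(\theta_0+\epsilon\theta_1)$. The exponents of $H_0$ lie in $\frac12\Z$ and those of $H_1$ lie in $\frac14+\frac12\Z$, so $v(\xi_{N,2})=v(\varphi_{4N}|w)+1$.

For $N=1$ and $w=S$, the formula for $\eta_4$ gives
\begin{equation}\label{eq:128}
H_0+H_1=128\,\frac{\eta(\tau)^2\eta(\tau/2)^{15}}{\eta(\tau/4)^{14}}\equiv128\,\eta(2\tau)^3\pmod{256}.
\end{equation}
The exponents of $\eta(2\tau)^3$ lie in $\frac14+\Z$, so these terms contribute only to $\xi^{(1)}$.
\end{proof}

\subsection{Odd Primes}
Let $\omega:=e(1/3)$, and let $\nu$ be the character of $\eta^8$, so that $\nu(T)=\omega$ and $\nu(S)=1$. Then $\Xi:=\eta^8\phi_{-2}$ is a Jacobi cusp form on $\SL_2(\Z)$ with character $\nu$.

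\begin{proposition}\label{prop:three}
For $p=3$ we have $v(\xi_{1,3}-6\,\Xi)\ge3$.
\end{proposition}

\begin{proof}
Put $t:=\eta(3\tau)^{12}/\eta(\tau)^{12}$ and $E:=\frac12(3E_2(3\tau)-E_2(\tau))$, and consider
\[
\varphi:=-\frac{E}{12t}(\phi_0-E\phi_{-2})-\frac7{80}\big(81E_4(3\tau)-E_4(\tau)\big)\phi_{-2}.
\]
Expanding gives $\varphi=-q^{-1}+(2-y^2-y^{-2})+O(q)$. Let $Y:=\frac1{240}(E_4(\tau)-E_4(3\tau))$. Since $t^{-1}|S=729\,t(\tau/3)$ and $E|S=-\frac13E(\tau/3)$, we find
\[
\varphi|S=\tfrac{27}4\,t(\tau/3)E(\tau/3)\big(3\phi_0+E(\tau/3)\phi_{-2}\big)-21\,Y(\tau/3)\,\phi_{-2}.
\]
This is $O(q^{1/3})$, hence cuspidal, so $\varphi=\varphi_3$. Now $Y=q+9q^2+27q^3+73q^4+\cdots$ and $\eta(3\tau)^8=q-8q^4+\cdots$ agree modulo $9$ up to the Sturm bound $4$ for $M_4(\Gamma_0(9))$. So they are congruent modulo $9$, and $-21\equiv6\pmod{27}$.
\end{proof}

For the other levels we work in characteristic $p$, with modular forms in the sense of Katz \cite{Katz}, allowing poles at cusps. Let $A$ be the Hasse invariant. It has weight $p-1$, has expansion $1$ at each cusp, and has simple zeros at the supersingular points. Put $\mu_N:=[\SL_2(\Z):\Gamma_0(N)]$. For a non-zero form of weight $\kappa$ on $\Gamma_0(N)$, the valence formula gives
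\begin{equation}\label{eq:val}
\sum_{\text{cusps}}(\text{width})\cdot(\text{order in }q)\le\kappa\mu_N/12,
\end{equation}
with strict inequality if the form has a zero away from the cusps. The widths add up to $\mu_N$.

\begin{lemma}\label{lem:DR}
Let $p$ be odd, and let $f$ be a weakly holomorphic form of even weight $\kappa$ on $\Gamma_0(Np)$ with rational coefficients. Suppose that $v(f)\ge s\ge0$ and $v(f|w)\ge0$. Then $(f|w)(p\tau)$ reduces to a form $f^*$ of weight $\kappa p$ on $\Gamma_0(N)$ over $\F_p$, and $A^s$ divides $f^*$. The expansions of $f^*$ at the other cusps are the reductions of $(f|\gamma)(p\tau)$, for certain $\gamma\notin\Gamma_0(p)$ independent of $f$. If $f$ has level $N$, then $f^*\equiv f^p$.
\end{lemma}

\begin{proof}
This is the method of \cite[VII.3]{DR}. Add an auxiliary level structure prime to $p$. The open modular curve of level $\Gamma_0(p)$ is then regular over $\Z_p$. Its special fibre consists of two copies of the curve of level prime to $p$, crossing transversally at the supersingular points \cite[VI.6]{DR}.

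The hypotheses say that $f$ is a regular section of the $\kappa$-th power of the Hodge bundle, vanishing to order $s$ along the copy through $\infty$. Its restriction $f^*$ to the other copy therefore vanishes to order $s$ at each supersingular point. On that copy the universal curve is the Frobenius twist of the usual one. This multiplies weights by $p$ and replaces $q$ by $q^p$.
\end{proof}

Let $E:=0$ for $p\ge5$. For $p=3$ and $N=2,5$ let $E:=(NE_2(N\tau)-E_2(\tau))/(N-1)$, which is congruent to $1$ modulo $3$ at both cusps. Since $(\phi_0-\phi_{-2})/12$ has integer coefficients, $\phi_E:=(\phi_0-E\phi_{-2})/12$ is $p$-integral at every cusp. For $n=N$ and $n=Np$ write
\[
\varphi_n=f_{2,n}\,\phi_E+f_{4,n}\,\phi_{-2},
\]
where $f_{\kappa,n}$ has weight $\kappa$ and level $n$. At every cusp $v(\varphi_n|\gamma)=\min_\kappa v(f_{\kappa,n}|\gamma)$, as one sees from the leading terms of $\phi_E$ and $\phi_{-2}$. In a cuspidal expansion both $f_{\kappa,n}$ have positive order. If the first vanishes modulo $p$, then the second has order greater than $1/4$ modulo $p$, because $\phi_{-2}=y+\cdots$.

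\begin{proposition}\label{prop:odd}
For odd $p$ we have $v(\xi_{N,p})\ge0$. Moreover, $v(\xi_{1,7})\ge1$ for $p=7$.
\end{proposition}

\begin{proof}
For $p=3$ the case $N=1$ is Proposition~\ref{prop:three}, and the case $N=4$ follows from $N=2$ because $\xi_{4,3}=\xi_{2,3}^\ev$. In the remaining cases $N\le5$.

Suppose that $v(\xi)=-m<0$. By \eqref{eq:cong} we may apply Lemma~\ref{lem:DR} with $s=2$ to $p^m(f_{\kappa,Np}-f_{\kappa,N})$. The form $f_{\kappa,N}$ is $p$-integral at every cusp, so it does not contribute to the reduction. Dividing by $A^2$, we obtain forms of weights $2$ and $2p+2$, which are not both zero and which vanish at all cusps. The first is zero by \eqref{eq:val}, since $\Gamma_0(N)$ has more than $\mu_N/6$ cusps. So the second has order greater than $p/4$ at every cusp. This contradicts \eqref{eq:val}, since $(2p+2)/12\le p/4$.

Now let $p=7$ and $N=1$. As $X_0(7)$ has genus zero, $f_{2,7}=\varphi_7(\tau,0)$ is $q\frac d{dq}$ applied to $\eta(\tau)^4/\eta(7\tau)^4$. So $f_{2,7}|S=q\frac d{dq}\big(49\,\eta(\tau)^4/\eta(\tau/7)^4\big)$ is divisible by $7$. Next, $f_{4,1}=\frac1{12}q^{-1}-6+O(q)$, so
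\[
f_{4,1}=\frac{7E_4^4+11E_4E_6^2}{216\,\Delta}.
\]
Modulo $7$ this is divisible by $A=E_6$. By Lemma~\ref{lem:DR}, $A$ also divides $f_{4,7}^*-f_{4,1}^7$. So $f_{4,7}^*/A$ has weight $22$ and level $1$, and has order greater than $7/4$, hence at least $2$. It vanishes by \eqref{eq:val}.
\end{proof}

\begin{proposition}\label{prop:cusp}
Let $p=3$ and $N\in\{2,4,5\}$, and put $\psi_0:=0$. There are Jacobi cusp forms $\psi_1,\psi_2$ on $\Gamma_0(N)$, with characters $\nu,\nu^2$, such that $\xi^{(j)}\equiv\psi_j\pmod3$ for $j=0,1,2$.
\end{proposition}

\begin{proof}
We have $\varphi_{3N}\equiv\varphi_N\pmod9$ by \eqref{eq:cong}, so the case $j=0$ follows from \eqref{eq:trace}. The case $N=4$ follows from $N=2$ by taking even parts. So let $N=2$ or $5$. By Lemma~\ref{lem:DR}, $A^2$ divides $f_{\kappa,3N}^*-f_{\kappa,N}^3$.

We claim that
\begin{equation}\label{eq:cubes}
f_{\kappa,3N}^*=\sum_{j=0}^2\Delta^jF_{\kappa,j}^3,
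\end{equation}
where $F_{\kappa,j}$ has weight $\kappa-4j$ and is regular away from the cusps. To see this, trivialize the Hodge bundle near a point $x$ of a fine modular curve. In weights divisible by $3$, the operator $\partial=q\frac d{dq}$ is differentiation in this trivialization followed by the Kodaira--Spencer isomorphism. We have $\partial\Delta=A\Delta$. Therefore $s:=\Delta/\Delta(x)-1$ has order $1$ if $x$ is ordinary, and order $2$ if $x$ is supersingular.

In particular $\Delta$ is not a cube, so \eqref{eq:cubes} holds with unique meromorphic $F_{\kappa,j}$. Locally we may rewrite it as $x_0+x_1s+x_2s^2$, where the $x_i$ are cubes. The three terms have orders which are distinct modulo $3$. At an ordinary point this forces the $x_i$ to be regular. At a supersingular point each of $x_0-f_{\kappa,N}^3$, $x_1s$ and $x_2s^2$ has order at least $2$, and again the $x_i$ are regular. This proves the claim.

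At each cusp, the $j$-th summand of \eqref{eq:cubes} is the part with exponents congruent to $j$ modulo $3$. Since $\Delta(\tau/3)\equiv\eta^8$, we get
\[
\xi^{(j)}\equiv\eta^{8j}\big(F_{2,j}\,\phi_E+F_{4,j}\,\phi_{-2}\big)\pmod3,
\]
and the right side is cuspidal at both cusps. At a cusp of width $m$, the order of $\eta^{8j}F_{\kappa,j}$ lies in $\frac j3+\frac1m\Z$. The bound \eqref{eq:val} applies to these forms, as one sees by cubing.

Let $j\in\{1,2\}$. For $\eta^{8j}F_{2,j}$ the left side of \eqref{eq:val} would be at least $\frac13+\frac23=1$. The right side is $\frac12$ for $N=2$ and $1$ for $N=5$. In the latter case $F_{2,j}$, whose weight is $2$ modulo $4$, also vanishes at the elliptic points of order $2$. Hence $F_{2,j}=0$, and $\eta^{8j}F_{4,j}$ has order greater than $1/4$ at both cusps.

For $j=1$ both orders are then at least $1/3$, so $F_{4,1}$ is constant. For $j=2$ and $N=2$ both are at least $2/3$, so $F_{4,2}$ is holomorphic of negative weight, and vanishes. For $j=2$ and $N=5$ they are at least $2/3$ at $\infty$ and $4/15$ at $0$. These are the orders of $\eta(\tau)^6\eta(5\tau)^2$, so $\eta^{16}F_{4,2}$ is a multiple of that form. Thus we may take $\psi_1\in\Z\,\Xi$, and $\psi_2=0$ for $N=2$, and $\psi_2\in\Z\,\eta(\tau)^6\eta(5\tau)^2\phi_{-2}$ for $N=5$.
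\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that $\Phi^\cyc$ is $v$-integral for $p\ne3$, and then correct it at $3$. In Sections~\ref{sec:big} and~\ref{sec:two}, the $\varphi_{g,h}$ are the components of $\Phi^\cyc$. Its untwisted sector is integral by \eqref{eq:DMO}. So by Lemma~\ref{lem:local} and Brauer's theorem it suffices to verify the following statement.

\begin{itemize}
\item[$(*)$] Let $k$ be a $p'$-element of order $N$, let $P$ be a Sylow $p$-subgroup of $C(k)$, and let $1\ne g\in P$. Then $u\mapsto\varphi_{g,ku}$ is a $v$-integral combination of (projective) characters of $C_P(g)$.
\end{itemize}

Unless $p=2$ and $k=1$, we may take $\alpha$ to be trivial on $\gen k\times P$. Indeed, its class has $2$-power order, a Sylow $2$-subgroup of $\gen k\times P$ is $D_8$ or cyclic of order at most $4$, and $H^4(D_8,\Z)$ is detected on cyclic subgroups.

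\subsection{Integrality at Primes $p\ge5$}\label{sec:big}
If $\#P=p$, then $(*)$ follows from \eqref{eq:xi} and Proposition~\ref{prop:odd}. Otherwise $p=7$, $k=1$ and $\#P=7^3$. The function in $(*)$ vanishes off $\gen g$, and it equals
\[
\sum_j\frac{7\,\xi^{(j)}}{\#C_P(g)}\,\lambda_j,
\]
where $\lambda_j$ is induced from the character $g\mapsto e(j/7)$ of $\gen g$. As $7\mid\xi$, this settles the case $\#C_P(g)=49$. If $g$ is central and $j\ne0$, then $\lambda_j$ is $7$ times an irreducible character. Finally $49\mid\xi^{(0)}$, by \eqref{eq:cong} and \eqref{eq:trace}.

\subsection{Integrality at $2$}\label{sec:two}
\subsubsection{The case $k\neq1$}
Here $N\in\{3,5,7\}$, and $P$ is $\Z/4$ or $D_8$. Let $u\in P$ have order $4$. If $g=u^{\pm1}$ then $C_P(g)=\gen g$, and $(*)$ holds because $\varphi_{g,k}$ is $v$-integral by Proposition~\ref{prop:two}. If $g$ is a non-central involution of $D_8$, then $(*)$ holds because $[C_P(g):\gen g]=2$ and $v(\xi)=1$.

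Let $g=u^2$. The function in $(*)$ takes the values $\xi^{(0)}\pm\xi^{(1)}$ at $1$ and $g$, and vanishes off $\gen u$. At $u^{\pm1}$ it takes the value $\varphi_{2N}-\varphi_{4N}$, by Proposition~\ref{prop:eta} and the projection formula. So the irreducible characters that are non-trivial on $g$ have multiplicity $\xi^{(1)}/2$, which is $v$-integral. By \eqref{eq:trace}, the others have one of the multiplicities
\[
\frac{\varphi_N+\varphi_{2N}-2\varphi_{4N}}{\#P},\qquad\frac{\varphi_N-3\varphi_{2N}+2\varphi_{4N}}{\#P}.
\]
For $P=D_8$ both occur as multiplicities in the function $u'\mapsto\varphi_{1,ku'}$ on $P$. For $P=\Z/4$ the first does, and so does the sum of the second with $\varphi_{2N}$. They are therefore integral by \eqref{eq:DMO}.

\subsubsection{The case $k=1$}
Put $C:=C(g)$, and let $f(h)$ be the coefficient of $q^ny^r$ in $\varphi_{g,h}$. For an irreducible $c_g$-projective character $\chi$ of $C$, set
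\[
m_\chi:=\frac1{\#C}\sum_{h}f(h)\overline{\chi(h)},
\]
where $h$ runs over the $2$-elements of $C$. The function $\sum m_\chi\chi$ agrees with $f$ on $C_P(g)$, so it suffices to prove that $v(m_\chi)\ge0$.

By \eqref{eq:ST} we have $m_\chi=0$ unless $\chi(g)/\chi(1)=e(n)$, which we now assume. Then $f\overline\chi$ is a class function on $C$ which is constant on cosets of $\gen g$. Hence
\begin{equation}\label{eq:mchi}
m_\chi=\sum_X\frac{o(g)}{\#N_C(X)}\,s_X,
\end{equation}
where $X$ runs over the $C$-classes of cyclic $2$-subgroups containing $g$, and $s_X$ is the sum of $f\overline\chi$ over the generators of $X/\gen g$.

Let $h$ generate $X$, and put $d:=[X:\gen g]$ and $\zeta:=e(1/d)$. Since $\Phi^\cyc$ has rational multiplicities, $f\overline\chi$ restricts to a rational combination of characters of $X/\gen g$. So $s_X$ is the trace of $f(h)\overline{\chi(h)}$ from $\Q(\zeta)$ to $\Q$.

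The form $\varphi_{g,h}$ is a root of unity times $\varphi_{\#X}|\gamma$, where $\gcd(c,\#X)=d$. Its valuation $\ell$ is found from \eqref{eq:theta}, \eqref{eq:eta} and Propositions~\ref{prop:eta} and~\ref{prop:two}. Note that $\vartheta|\gamma$ contributes $-1$ when $c\equiv2\pmod4$, and $0$ otherwise. Write
\[
2^{-\ell}f(h)\overline{\chi(h)}=x=\sum_{0\le i<d/2}x_i\zeta^i,\qquad x_i\in\Z_{(2)}.
\]
Then $s_X=2^\ell\lceil d/2\rceil x_0$. With the facts on $2$-elements from Section~\ref{sec:forms}, we obtain the following table. Its last row gives the term of \eqref{eq:mchi}, up to an odd denominator.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cc|ccc|cccc}
o(g)&16&8&8&4&4&4&2&2&2&2\\
\#X&16&8&16&4&8&16&2&4&8&16\\\hline
\ell&0&2&1&6&3&2&7&7&4&2\\
\text{$2$-part of }\#N_C(X)&16&32&32&256&64&32&512&512&128&64\\
\text{term}&x_0&x_0&\frac{x_0}2&x_0&\frac{x_0}2&x_0&\frac{x_0}2&\frac{x_0}2&\frac{x_0}2&\frac{x_0}2
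\end{array}
\]
It remains to treat the six columns that have a denominator.

First let $(o(g),\#X)=(2,2)$, so that $x_0=2^{-7}f(1)\chi(1)$. If $e(n)=1$ then $x_0$ is even by Proposition~\ref{prop:two}. If $e(n)=-1$, choose $h$ with $h^2=g$. The form $\varphi_{g,h}$ is non-zero and has only integral powers of $q$. Let $f'$ be a coefficient of the $g$-sector with $f'(h)\ne0$. The class function $f'\overline\chi$ changes sign under $h\mapsto gh=h^{-1}$, and $h^{-1}$ is conjugate to $h$ in $C$. So $\chi(h)=0$. As $h$ acts with scalar square, $\chi(1)$ is even, and so is $x_0$.

In each of the other five columns the number of classes $X$ is even. For $o(g)=2$ it is two. For $(4,8)$ it is two if $g\in4B$, and zero if $g\in4A$. For $(8,16)$, the four elements of order $8$ in $X$ are conjugate in $\ON$ and form two orbits under the normalizer of $X$. So each $\ON$-class of such subgroups gives zero or two $C$-classes.

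We claim that within each of these columns the parity of $x_0$ is independent of $X$. The number $x$ is real, because either $d=2$, or $o(g)=2$ and $h$ is conjugate to $h^{-1}$ in $C$. So $x_{d/2-i}=-x_i$ for $0<i<d/2$, and $x\equiv x_0\pmod{1-\zeta}$. The eigenvalues of $h$ differ by $2$-power roots of unity, so $\chi(h)$ is a $v$-unit exactly when $\chi(1)$ is odd. Hence $x_0$ is odd exactly when $\chi(1)$ is odd and $v(f(h))=\ell$. In these five cases $\Gamma_0(\#X)$ has only one cusp with denominator $d$, so $f(h)$ is independent of $X$ up to a root of unity. The claim follows. The halves in \eqref{eq:mchi} therefore add up to an element of $\Z_{(2)}$, which proves $(*)$.

\subsection{Integrality at $3$}
Write $\Phi^\cyc=\sum_K\Phi_K$. Here $K$ runs over the classes of cyclic $3'$-subgroups, and $\Phi_K$ is the part supported on the pairs for which the $3'$-part of $\gen{g,h}$ is conjugate to $K$. Each $\Phi_K$ is a family.

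If $3\nmid\#C(K)$, then $\Phi_K$ is $v$-integral by Lemma~\ref{lem:local} and \eqref{eq:DMO}. Otherwise $N:=\#K$ lies in $\{1,2,4,5\}$. Let $P$ be a Sylow $3$-subgroup of $C(K)$, written additively. Put $H:=K\times P$, and take $\alpha$ to be trivial on $H$.

\begin{proposition}\label{prop:H}
There is a family $\Psi_H$ of cusp forms for $H$, supported on the pairs that generate a subgroup $K\times(\Z/3)^2$, such that $\Res\Phi_K+\Psi_H$ is $v$-integral.
\end{proposition}

\begin{proof}
The untwisted sector is $v$-integral by \eqref{eq:DMO}. So by Lemma~\ref{lem:local} we need only check the $g$-sector for $0\ne g\in P$, on the cosets $kP$ with $\gen k=K$.

Suppose that $N\ne1$, so that $P=\F_3^2$. Using the standard dot product, put $\lambda_g(u):=\omega^{(g\cdot u)/(g\cdot g)}$ for $g\ne0$. This is a character of $P$ with $\lambda_g(g)=\omega$. Independent vectors $g,u$ either are orthogonal or have opposite norms, so $\lambda_u(-g)=\lambda_g(u)$. Thus, on bases, $\lambda_g(u)$ is multiplied by $\nu(\gamma)$ when $(g,u)$ is replaced by $(g,u)\gamma$.

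For a basis $(g,u)$ and a generating pair $(x,x')=(1,k)\gamma$ of $K$, let the component of $\Psi_H$ at $(xg,x'u)$ be
\[
\sum_{j=1,2}\lambda_g(u)^j\,\nu(\gamma)^{-j}\,\psi_j|\gamma,
\]
with $\psi_j$ as in Proposition~\ref{prop:cusp}. This does not depend on the choice of $k$ and $\gamma$, and it defines a family. By \eqref{eq:xi}, the $g$-sector of $\Res\Phi_K+\Psi_H$ on $kP$ is
\[
\sum_{j=0}^2\lambda_g^j\big(\psi_j+(\xi^{(j)}-\psi_j)\one_{\gen g}\big).
\]
It is $v$-integral because $3\cdot\one_{\gen g}$ is a character of $P$.

Now suppose that $N=1$, so that $P=\F_3^4$. The quadratic form $Q(x)=(x,x)/2$ on $E_8/3E_8$ has square discriminant, so it is split. We may therefore identify this space with $P\oplus P^*$, where $Q(g,\mu)=\mu(g)$. Let $R$ be the image of the $240$ roots.

The Weyl group has five orbits on $E_8/3E_8$, of sizes $1,240,2160,2240,1920$. They are represented by $0$ and by primitive vectors $x$ of norms $2,4,6,8$. The numbers of roots $r$ with $3\mid(r,x)$ are $240,126,84,78,72$ respectively (cf.\ \cite[Ch.~4]{CS}). Consequently
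\begin{equation}\label{eq:E8}
\sum_{r\in R}\omega^{(r,x)}=81\cdot\one_R(x)+243\,\delta_{x,0}+\kappa(Q(x)),
\end{equation}
where $\kappa(0)=-3$, $\kappa(1)=-12$ and $\kappa(2)=6$. Define
\[
\beta_g(u):=\sum_{\mu\,:\,(g,\mu)\in R}\omega^{\mu(u)}.
\]
This is a character of $P$, and $\beta_g(g+u)=\omega\beta_g(u)$ because $Q=1$ on $R$. For the same reason $\beta_0=0$.

For $x=(u,\mu)$ the left side of \eqref{eq:E8} is $\sum_g\beta_g(u)\omega^{\mu(g)}$. We invert the Fourier transform in $\mu$. The term $\kappa(\mu(u))$ contributes only when $g\in\gen u$, so
\[
\beta_g(u)=\beta_u(-g)+3\,\delta_{u,0}\qquad(g\notin\gen u).
\]
Hence $\beta_g$ has degree $3$ for $g\ne0$, and on independent pairs $\beta_g(u)$ transforms by $\nu$. So we obtain a family $\Psi_H$ by placing $2\beta_g(u)\,\Xi$ at each independent pair $(g,u)$.

The $g$-sector of $\Res\Phi_K+\Psi_H$ is the sum of $2\,\Xi\,\beta_g$ and the function supported on $\gen g$ with value $(\xi-6\,\Xi)|T^i$ at $ig$. Since $[P:\gen g]=27$, it is $v$-integral by Proposition~\ref{prop:three}.
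\end{proof}

We now pass from $H$ to $\ON$. Let $M:=\Ind\Res$. On the support of $\Phi_K$, this operator multiplies by the number of fixed points on $\ON/H$ of a group $K\times P_1$, where $P_1$ is a $3$-group. Modulo $3$ this equals the number of fixed points of $K$, which is $[N_{\ON}(K):H]$. That index is prime to $3$, because $3\nmid\#\operatorname{Aut}(K)$.

Let $m_1,\dots,m_s$ be the numbers that occur, and put $F(t):=(1-\prod_i(1-t/m_i))/t\in\Z_{(3)}[t]$. Then $F(M)M\Phi_K=\Phi_K$, and so
\[
\Phi_K+F(M)\Ind\Psi_H=F(M)\Ind(\Res\Phi_K+\Psi_H)
\]
is $v$-integral. Summing over $K$, we obtain a family $\Psi$ of cusp forms, supported on the non-cyclic pairs allowed in Theorem~\ref{thm:main}(3), such that $\Phi^\cyc+\Psi$ is $v$-integral.

\subsection{Integrality of Multiplicities}
The multiplicities of $\Psi$ lie in a Galois number field $L$ and have bounded denominators. So there is a $v$-unit $n\in\mathcal O_L$ such that $n(\Phi^\cyc+\Psi)$ has multiplicities in $\mathcal O_L$. Since $n\notin3\mathcal O_L$, there is a $\Z$-linear map $r:\mathcal O_L\to\Z$ with $3\nmid r(n)$. It has the form $r(x)=\operatorname{Tr}(\beta x)$ for some $\beta\in L$.

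Apply $r$ to the multiplicities. By Lemma~\ref{lem:gal} and Proposition~\ref{prop:cyc}, we get a family $r(n)\Phi^\cyc+\Psi'$ with multiplicities in $\Z$. Here $\Psi'$ again consists of cusp forms supported on the allowed non-cyclic pairs.

By Sections~\ref{sec:big} and~\ref{sec:two}, $3^s\Phi^\cyc$ has multiplicities in $\Z$ for some $s$. Choose integers $m,m'$ with $m\,r(n)+m'3^s=1$. Then $\Phi:=\Phi^\cyc+m\Psi'$ has multiplicities in $\Z$. For $g\ne1$ every $\varphi_{g,h}$ is cuspidal at infinity, because the $\varphi_n$ are optimal. This proves (1), (2) and (3).

\subsection{Positivity of Multiplicities}
The congruence condition in (4) is the rule for $T$. Write $\Phi=\sum_{\chi,r}h_{\chi,r}\theta_r\chi$. The vector $\mathbf h=(h_{\chi,r})$ has weight $3/2$ for a unitary representation of the metaplectic group. Its only terms with non-positive exponent are $-q^{-1}+2$, in the component with $g=1$, $\chi=1$ and $r=0$. Moreover, $\varphi_{g,h}|S$ has a pole only for $h=1$.

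Let $\operatorname{Im}\tau=Y$ be small and let $|\operatorname{Re}\tau|\le\frac12$. Every point in the orbit of $\tau$, other than the translates of $-1/\tau$, has imaginary part at most $1/(4Y)$. We use the rule for $S$ if $\operatorname{Im}(-1/\tau)\ge1$, and the invariance of $(\operatorname{Im}\tau)^{3/4}\|\mathbf h(\tau)\|$ otherwise. This gives
\[
h_{\chi,r}(\tau)=\frac{\chi(1)}{\sqrt2\,\#C(g)}(-i\tau)^{-3/2}e(1/\tau)+O\big(Y^{-3/2}e^{\pi/(2Y)}\big).
\]
Take $Y=2/\sqrt D$ and integrate against $e(-D\tau/4)$. The error term gives $O(D^{3/4}e^{5\pi\sqrt D/4})$. Within this error we may extend the integral of the main term to the whole line. It is then the Bessel integral for $I_{1/2}$, and equals $\frac{\chi(1)}{\#C(g)}\sinh(2\pi\sqrt D)$. There are finitely many pairs $(g,\chi)$, so only finitely many multiplicities are negative. This completes the proof of Theorem~\ref{thm:main}.\qed

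\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{The Non-Cyclic Pairs}
The family agrees with $\Phi^\cyc$ on cyclic pairs. Let $k$ lie in $1A$, $2A$, $4A$ or $5A$ and have order $N$. Let $P$ be a Sylow $3$-subgroup of $C(k)$, and let $1\neq g\in P$. If $\varphi_{g,ku}=0$ for all $u\in P\setminus\gen g$, then \eqref{eq:xi} and integrality show that $[P:\gen g]$ divides $\xi_{N,3}$. We show that this is false in each case.

For $N=1$ it contradicts Proposition~\ref{prop:three}. By Proposition~\ref{prop:eta}, the leading coefficient of $\xi_{4,3}=\xi_{2,3}^\ev$ is prime to $3$, which settles $N=4$ and $N=2$.

Suppose that $3\mid\xi_{5,3}$. Then Lemma~\ref{lem:DR} shows that $A$ divides $f_{4,5}^3$, and hence $f_{4,5}$, modulo $3$. The polar part of $\varphi_5$ gives $f_{4,5}=-\frac{13}2+O(q)$. So $f_{4,5}/A$ is a non-zero holomorphic form of weight $2$ on $\Gamma_0(5)$. It vanishes at the cusp $0$ and at the elliptic points, which contradicts \eqref{eq:val}.

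\subsection{Negative Multiplicities}
Suppose that $W'_3$ and $W'_4$ are honest. The traces of $W'$ and $W$ agree on elements whose order is not in $\{11,14,15,16,19,28,31\}$. In particular $W'_3$ has dimension $26752$ and trace $128$ on $2A$.

The non-trivial irreducible characters of degree less than $26752$ have degrees $10944$, $13376$, $25916$, and values $64$, $-64$, $-36$ on $2A$. Suppose that $W'_3$ is not $\chi_7$. Then it has at most two non-trivial constituents, and so at most $256$ trivial ones. The only possibility is $13376+13376$, which has the wrong trace. So $W'_3=W_3$, and the series of $W'$ and $W$ also agree on elements of orders $11$, $15$ and $16$.

For $n\in\{14,19,28,31\}$, let $x_n$ be the sum of $(\tr(h|W'_4)-\tr(h|W_4))/\#C(h)$ over the classes of order $n$. The character of $W_4$ is $\chi_1+\chi_{12}+\chi_{18}$. So the multiplicities of $\chi_8,\chi_{15},\chi_7,\chi_2,\chi_{10},\chi_{19},\chi_{25}$ in $W'_4$ are
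\begin{gather*}
-2x_{14},\qquad x_{31},\qquad 2x_{14}-x_{31},\qquad x_{14}+x_{28}+x_{31},\\
-x_{14}-x_{28},\qquad -x_{19},\qquad x_{19}-x_{14}-x_{28}.
\end{gather*}
These are non-negative only if all the $x_n$ vanish. Hence the series of $W'$ and $W$ agree on $14A$, and so do their averages over the three classes of order $19$.

The character $\chi_1+\chi_7+\chi_{13}$ is constant on the elements of order $19$, and vanishes on those of orders $28$ and $31$. So it has the same inner product with $W'_7$ as with $W_7$. By \cite[Appendix B]{DMO} this is $0-2+0<0$.\qed

\section{Examples}\label{sec:ex}

\subsection{The Sector of an Involution}
Let $g\in2A$, so that $\#C(g)=161280$. By \eqref{eq:128}, the dimensions in the $g$-twisted sector for $D=1,2,3,4$ are $128$, $1792$, $13312$ and $71680$. The first piece $W^g_{1,1}$ is irreducible.

Indeed, Proposition~\ref{prop:eta} shows that the trace of $h$ on it has absolute value $2$ when $\gen{g,h}$ is cyclic of order $6$, $10$ or $14$, and is zero for all other $h\notin\gen g$. The elements of the first kind fill $2240+8064+5760=16064$ cosets of $\gen g$. So the norm of the character is
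\[
\frac{128^2+4\cdot16064}{80640}=1.
\]
In the same way, the lowest pieces for $g\in4A$ are irreducible of dimension $64$, since $64^2+16064=20160=[C(g):\gen g]$.

\subsection{A Group without Twisted Sectors}
Let $G=(\Z/2)^9$, with the trivial cocycle. By \eqref{eq:trace} and Proposition~\ref{prop:two} we have $\varphi_1\equiv\varphi_2\pmod{2^9}$. So \eqref{eq:DMO} defines a virtual graded $G$-module.

Suppose that it had twisted sectors as in Theorem~\ref{thm:main}(2). For independent $g$ and $h$, the form $\varphi_{g,h}$ would be a cusp form on $\Gamma(2)$. It would then be $\eta^{12}$ times a weak Jacobi form of weight $-4$ and index $1$, and so would vanish. Integrality would force $2^8\mid\xi_{1,2}$, contrary to Proposition~\ref{prop:two}.

\end{document}
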